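\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the $N_6$ property for third Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 14M12, 05E10}
\keywords{Syzygies, Veronese varieties, matching complexes, harmonic cycles.}

\begin{abstract}
Vu proved, with computer assistance, that in characteristic $0$ the third Veronese embedding of every projective space satisfies property $N_6$. We give a short proof by hand. A nonlinear syzygy is represented by a harmonic tensor, and we pair the equation of harmonicity with two test vectors. The first gives Garland's bound, which leaves two cases. The second excludes both, because no partition of $12$ has content $27$, $28$ or $29$.
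\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $n+1$ over a field $k$ of characteristic $0$. For integers $d\ge1$ and $p,q,b\ge0$, put $m=qd+b$, and write $K^d_{p,q}(V,b)$ for the middle homology of the Koszul complex
\begin{equation}\label{koszul}
\begin{split}
\bigwedge^{p+1}\Sym^dV\otimes\Sym^{m-d}V&\to\bigwedge^{p}\Sym^dV\otimes\Sym^{m}V\\
&\to\bigwedge^{p-1}\Sym^dV\otimes\Sym^{m+d}V.
\end{split}
\end{equation}
For $b=0$ these groups are the minimal syzygies of the $d$-th Veronese embedding of $\PP^n=\PP(V)$. That embedding is projectively normal, so it has property $N_r$ exactly when $K^d_{p,q}(V,0)=0$ for all $p\le r$ and $q\ge2$.

\begin{Conjecture}[Ottaviani--Paoletti \cite{OP}]
For $d\ge3$, the $d$-th Veronese embedding of $\PP^n$ has property $N_{3d-3}$.
\end{Conjecture}

Ottaviani and Paoletti showed that $N_{3d-2}$ fails when $n\ge2$ and $d\ge3$. The conjecture holds for $n=2$ by results of Green and Birkenhake, and for $n=d=3$; see \cite[Section~3]{OP}. For arbitrary $n$, Green \cite{G} proved $N_d$, Rubei \cite{Ru} proved $N_4$ for $d=3$, and Bruns, Conca and R\"omer \cite{BCR} proved $N_{d+1}$. The case $d=3$ of the conjecture is due to Vu \cite{V}, and our purpose is to prove it again.

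\medskip
\noindent{\bf Theorem \ref{main}.} {\it We have $K^3_{p,q}(V,b)=0$ for $p\le6$, $q\ge2$ and $b\ge0$. In particular, the third Veronese embedding of $\PP^n$ has property $N_6$ for every $n$.}
\medskip

Vu's proof, the only earlier one we know, uses the matching complex $C^3_N$, whose faces are the sets of pairwise disjoint triples in $\{1,\dots,N\}$. By a theorem of Karaguezian, Reiner and Wachs \cite{KRW}, its rational homology determines the homology of \eqref{koszul} for $d=3$. Vu finds this homology, as a representation of the symmetric group $S_N$, by induction up to $N=24$. He uses a long exact sequence, duality, the case of $\PP^3$, and computations in Macaulay2 and Maple. This gives much more information than the vanishing theorem.

We keep the action of the symmetric group but compute no homology. We choose a harmonic representative of a homology class and compute inner products involving at most two of the triples, so the work is the same for all $n$ and $p$. Harmonic chains and sums of transpositions were used in this setting by Friedman and Hanlon \cite{FH} for chessboard complexes, and by Dong and Wachs \cite{DW} for matching complexes of graphs. Our first estimate, Proposition \ref{garland}, is an instance of Garland's method \cite{Ga}, and the eigenvalues in it are the classical ones of Johnson and Kneser graphs (see \cite{L} for the latter). The step that we have not seen elsewhere is the second test vector of Proposition \ref{identity}, together with the estimate in Proposition \ref{positive}.

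We quote only two facts, both from the representation theory of symmetric groups \cite[Chapter~I, Section~7]{M}. Write $[\lambda]$ for the irreducible real representation indexed by a partition $\lambda$; it is absolutely irreducible.
\begin{itemize}
\item (Young's rule.) For $m\ge3$, the permutation representation of $S_{m+3}$ on triples is $\bigoplus_{j=0}^3[m+3-j,j]$.
\item (Frobenius.) The sum of all transpositions acts on $[\lambda]$ as the \emph{content} $c(\lambda)$, which is the sum of (column index $-$ row index) over the boxes of $\lambda$.
\end{itemize}

In Section \ref{harm} we describe the harmonic cycles and prove the first estimate. It leaves only the cases $m=6$, $p\in\{5,6\}$, which are excluded in Section \ref{proof}.

\section{Harmonic Koszul cycles}\label{harm}

From now on $d=3$. Fix $p\ge1$ and $m=3q+b\ge3$, and let $N=3p+m$. Cut $\{1,\dots,N\}$ into consecutive triples $A_1,\dots,A_p$ and a remainder $R$ of size $m$. Let $B$ consist of the first three elements of $R$. The \emph{exchange} of two disjoint triples is the involution that interchanges them in order and fixes everything else. Let $\tau_i$ be the exchange of $A_i$ and $B$.

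\begin{df}
A vector $z$ in a real orthogonal representation $W$ of $S_N$ is \emph{harmonic} if
\begin{enumerate}
\item[(a)] $z$ is fixed by $S_{A_1}\times\dots\times S_{A_p}\times S_R$, and the exchange of any two of the $A_i$ sends $z$ to $-z$;
\item[(b)] $\sum_{g\in S_{A_i\cup R}}gz=0$ for every $i$;
\item[(c)] $z=\tau_1z+\dots+\tau_pz$.
\end{enumerate}
\end{df}

\begin{Proposition}\label{hodge}
If $K^3_{p,q}(V,b)\ne0$, then there is a nonzero harmonic vector.
\end{Proposition}

\begin{proof}
The complex \eqref{koszul} is defined over $\QQ$, so we may take $k=\RR$. Choose an inner product on $V$ and let $W=V^{\otimes N}$. Put $A_{p+1}=B$. For $i=p-1,p,p+1$, let $C_i\subset W$ consist of the tensors that are symmetric in each of $A_1,\dots,A_i$, symmetric in the remaining positions, and alternating under exchanges of $A_1,\dots,A_i$. Then
$$C_i\cong\bigwedge^i\Sym^3V\otimes\Sym^{N-3i}V.$$
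Let $\pi_i$ be the orthogonal projection of $W$ onto $C_i$. On $C_i$, the map $\pi_{i-1}$ is the average over all permutations of the positions outside $A_1\cup\dots\cup A_{i-1}$. Multiplication of polynomials is symmetrization of tensors, so this map is the Koszul differential up to a nonzero scalar.

If the homology is nonzero, there is therefore a nonzero $z\in C_p$ with $\pi_{p-1}z=0$ that is orthogonal to $\pi_pC_{p+1}$. Membership in $C_p$ is (a). The equation $\pi_{p-1}z=0$ is (b) for $i=p$, and the other cases of (b) follow by (a). Since $\pi_pz=z$, the vector $z$ is orthogonal to $C_{p+1}$, so $\pi_{p+1}z=0$. Now $z$ is already symmetric in $B$ and in $R\setminus B$, and alternating in $A_1,\dots,A_p$. Hence $\pi_{p+1}z=\frac1{p+1}(z-\sum_i\tau_iz)$, which gives (c).
\end{proof}

Next consider a single triple $A$, disjoint from a set $R$ of size $m\ge3$, and a real orthogonal representation of $S_{A\cup R}$. Let $U$ be the subspace fixed by $S_A\times S_R$. For $w\in U$ and $g\in S_{A\cup R}$, the vector $gw$ depends only on the triple $T=g(A)$; call it $w_T$. Define operators on $U$ by
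$$D_sw=\sum_{|T\setminus A|=s}w_T\quad(0\le s\le3),\qquad X=D_1,\quad Y=D_2,\quad Q=D_3.$$
Thus $D_0=1$, and $X$ is the sum of the transpositions $(a\ r)$ with $a\in A$, $r\in R$. The group $S_A\times S_R$ permutes the triples in each sum transitively, so
\begin{equation}\label{average}
\la v,gw\ra=\frac{\la v,D_sw\ra}{\binom3s\binom ms}\qquad\text{for }v,w\in U\text{ and }s=|g(A)\setminus A|.
\end{equation}

\begin{Proposition}\label{eigen}
There is an orthogonal decomposition $U=U_0\oplus U_1\oplus U_2\oplus U_3$, where $U_j$ is the part of $U$ in the isotypic component of type $[m+3-j,j]$. On $U_j$ we have
$$X=(3-j)(m-j)-j,\qquad Q=(-1)^j\binom{m-j}{3-j}.$$
The operator $Y$ is also a scalar on each $U_j$, and $Y=-1-X-Q$ on $U_j$ for $j\ge1$.
\end{Proposition}

\begin{proof}
Let $M$ be the permutation representation on the triples of $A\cup R$. Each $w\in U$ gives an equivariant map $T\mapsto w_T$ on $M$, so the decomposition follows from Young's rule. The endomorphism $T\mapsto\sum_{|T'\setminus T|=s}T'$ of $M$ is a scalar on the summand $[m+3-j,j]$, and $D_s$ acts on $U_j$ by that scalar.

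To find it, mark distinct elements $a_1,\dots,a_j\in A$ and $r_1,\dots,r_j\in R$. View $M$ as the space of functions on triples, and put
$$f(T)=\prod_{i=1}^j\bigl(\mathbf 1_T(a_i)-\mathbf 1_T(r_i)\bigr).$$
This function lies in the summand $[m+3-j,j]$: it is the image of a polytabloid under the map sending a $j$-subset to the sum of the triples containing it. Since $f(A)=1$, the scalar is $\sum_{|T\setminus A|=s}f(T)$.

For $s=1$, the nonzero terms come from replacing some $a_i$ by $r_i$, with value $-1$, or an unmarked element of $A$ by an unmarked element of $R$, with value $1$. For $s=3$, they come from the triples in $R$ containing $r_1,\dots,r_j$, each with value $(-1)^j$. Finally, the sum of the four endomorphisms maps $M$ to its trivial summand, so $D_0+D_1+D_2+D_3=0$ on $U_j$ for $j\ge1$.
\end{proof}

Write $X_i,Y_i,Q_i$ for the operators attached to the pair $(A_i,R)$. Condition (b) says that a harmonic vector has no component with $j=0$ for any of these pairs.

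\begin{Proposition}\label{garland}
If there is a nonzero harmonic vector, then $m(m-1)\le6p$.
\end{Proposition}

\begin{proof}
For $j=1,2,3$ the eigenvalues of $Q_i$ are $-\binom{m-1}2$, $m-2$ and $-1$. Pairing (c) with $z$ and using \eqref{average}, we get
$$\binom m3\|z\|^2=\sum_{i=1}^p\la z,Q_iz\ra\le p(m-2)\|z\|^2.\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{proof}

In the next three propositions $m=6$ and $p\ge2$. Let $W$ be a real orthogonal representation of $S_N$, and let $U$ now be the subspace fixed by $S_{A_1}\times\dots\times S_{A_p}\times S_R$. Let $X_{il}$ be the sum of the nine transpositions between $A_i$ and $A_l$, and let $\sigma$ be the exchange of $A_1$ and $A_2$. Put
$$L=X_1+X_2+X_{12},\qquad E_i=120+30X_i-(6+X_i)Q_i-4Y_i.$$
All these operators preserve $U$ and are self-adjoint on it. Proposition \ref{eigen} gives the following eigenvalues.
\begin{equation}\label{table}
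\begin{array}{c|rrrr}
&X_i&Y_i&Q_i&E_i\\ \hline
j=1&9&0&-10&540\\
j=2&2&-7&4&176\\
j=3&-3&3&-1&21
\end{array}
\end{equation}
For $j=0$ we have $X_i=18$. We can also apply Proposition \ref{eigen} to the pair $(A_1,A_2)$, for which $Q$ is $\sigma$. For $j=0,1,2,3$ it gives $X_{12}=9,3,-1,-3$ and $\sigma=1,-1,1,-1$. Hence, on $U$,
\begin{equation}\label{pair}
X_2\ge-3,\qquad X_{12}\ge-3,\qquad\|X_{12}w\|=3\|w\|\ \text{ whenever }\sigma w=-w.
\end{equation}

We now pair (c) with a second vector. It is chosen so that two different triples interact only through $L$, which will turn out to be central up to a constant.

\begin{Proposition}\label{identity}
Every harmonic vector $z$ satisfies
$$\la z,E_1z\ra=(p-1)\,\la(6+L-X_1)z,\,Q_1z\ra.$$
\end{Proposition}

\begin{proof}
Let $X'$ be the sum of the nine transpositions $(a\ r)$ with $a\in A_2$ and $r\in B$, and put
$$y=(6+X_2)z+X'z.$$
We compute the terms of $\la y,z\ra=\sum_i\la y,\tau_iz\ra$ by \eqref{average}. Its denominators for $s=1,2,3$ are $18$, $45$ and $20$. Note that $(6+X_2)z\in U$.

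First, $\la X'z,z\ra=\frac9{18}\la z,X_2z\ra$, so
$$20\la y,z\ra=\la z,(120+30X_2)z\ra.$$

Second, each permutation $(a\ r)\tau_2$ takes $A_2$ to a triple with exactly two elements outside $A_2$. Thus $\la X'z,\tau_2z\ra=\la z,X'\tau_2z\ra=\frac9{45}\la z,Y_2z\ra$, and
$$20\la y,\tau_2z\ra=\la z,\bigl((6+X_2)Q_2+4Y_2\bigr)z\ra.$$

Third, for $i\ne2$ we have $X'\tau_i=\tau_iX_{i2}$. Thus $\la X'z,\tau_iz\ra=\la X_{i2}z,\tau_iz\ra$. Since $X_{i2}z\in U$, it follows that
$$20\la y,\tau_iz\ra=\la(6+X_2+X_{i2})z,\,Q_iz\ra.$$
By (a) this number is the same for all $i\ne2$, and for $i=1$ it is $\la(6+L-X_1)z,Q_1z\ra$.

The first quantity minus the second is $\la z,E_2z\ra$, which equals $\la z,E_1z\ra$ by (a). This proves the identity.
\end{proof}

\begin{Proposition}\label{gap}
On $U$ we have $L=\Omega-21$, where $\Omega$ is the sum of all transpositions of the $12$-element set $A_1\cup A_2\cup R$. Every eigenvalue $t$ of $L$ on $U$ is an integer with $t\le5$ or $t\ge9$.
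\end{Proposition}

\begin{proof}
The $3+3+15$ transpositions inside $A_1$, $A_2$ or $R$ act trivially on $U$, and the others add up to $L$. So $t=c(\lambda)-21$ for some partition $\lambda$ of $12$. Moving a box to a higher row increases the content, so $c$ is increasing for the dominance order. If $\lambda_1\ge9$, then $c(\lambda)\ge c(9,1,1,1)=30$. Also $c(8,4)=30$. Every other partition of $12$ is dominated by $(8,3,1)$ or by $(7,5)$, and both of these have content $26$.
\end{proof}

\begin{Proposition}\label{positive}
Let $w\in U$ be nonzero, with $\sigma w=-w$ and $\sum_{g\in S_{A_1\cup R}}gw=0$. Then
$$\Psi(w):=\la w,E_1w\ra-5\,\la(6+L-X_1)w,\,Q_1w\ra>0.$$
\end{Proposition}

\begin{proof}
The operator $\Omega$ commutes with $S_{A_1\cup A_2\cup R}$ and with every $S_{A_i}$. So the components of $w$ in the eigenspaces of $\Omega$ lie in $U$ and satisfy the same two equations as $w$, and $\Psi(w)$ is the sum of the values of $\Psi$ on them. We may therefore assume that $Lw=tw$.

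Write $w=w_1+w_2+w_3$ as in Proposition \ref{eigen} for the pair $(A_1,R)$, and put $\alpha_j=\|w_j\|^2$. Then $w_j\in U$ and $Lw_j=tw_j$. By \eqref{table},
\begin{equation}\label{psi}
\Psi(w)=\bigl(540+50(t-3)\bigr)\alpha_1+(96-20t)\alpha_2+\bigl(21+5(t+9)\bigr)\alpha_3.
\end{equation}

To compare the $\alpha_j$, consider
$$v=(2X_1-t)w=(18-t)w_1+(4-t)w_2-(6+t)w_3.$$
Since $\sigma X_1=X_2\sigma$ and $\sigma w=-w$, we have
$$v-\sigma v=2(X_1+X_2-t)w=-2X_{12}w.$$
Take norms in this equation, and also take its inner product with $w$. By \eqref{pair} we obtain
\begin{equation}\label{two}
\|v\|\ge3\|w\|,\qquad\la v,w\ra=-\la X_{12}w,w\ra\ge-3\|w\|^2.
\end{equation}
By Proposition \ref{gap} there are three cases.

\smallskip
\emph{Case $t\le4$.} By \eqref{pair}, the operator $6+L-X_1=(X_2+3)+(X_{12}+3)$ is positive semidefinite on $U$. Evaluating it on $w_1$ and $w_3$ gives $(t-3)\alpha_1\ge0$ and $(t+9)\alpha_3\ge0$. So \eqref{psi} gives
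$$\Psi(w)\ge540\alpha_1+16\alpha_2+21\alpha_3>0.$$

\emph{Case $t=5$.} Here $\Psi(w)=640\alpha_1-4\alpha_2+91\alpha_3$, and the first inequality in \eqref{two} says that
$$160\alpha_1-8\alpha_2+112\alpha_3\ge0.$$
Subtracting $\frac34$ of the left side from $\Psi(w)$ gives
$$\Psi(w)\ge520\alpha_1+2\alpha_2+7\alpha_3>0.$$

\emph{Case $t\ge9$.} The second inequality in \eqref{two} says that
$$(21-t)\alpha_1+(7-t)\alpha_2-(3+t)\alpha_3\ge0.$$
Subtracting $50$ times the left side from \eqref{psi} gives
$$\Psi(w)\ge(100t-660)\alpha_1+(30t-254)\alpha_2+(55t+216)\alpha_3>0.\qedhere$$
\end{proof}

\begin{Theorem}\label{main}
We have $K^3_{p,q}(V,b)=0$ for $p\le6$, $q\ge2$ and $b\ge0$. In particular, the third Veronese embedding of $\PP^n$ has property $N_6$ for every $n$.
\end{Theorem}

\begin{proof}
Put $m=3q+b\ge6$. For $p=0$ the group vanishes because the multiplication $\Sym^3V\otimes\Sym^{m-3}V\to\Sym^mV$ is onto. Suppose that it is nonzero for some $p$ with $1\le p\le6$. Proposition \ref{hodge} gives a harmonic vector $z\ne0$, and Proposition \ref{garland} forces $m=6$ and $p\ge5$.

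Put $\beta=\la(6+L-X_1)z,Q_1z\ra$. By Propositions \ref{identity} and \ref{positive},
$$(p-1)\beta=\la z,E_1z\ra>5\beta.$$
The middle term is positive by (b) and \eqref{table}, so $\beta>0$. Hence $p-1>5$, a contradiction.
\end{proof}

\end{document}
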